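# Weil representations of bilinear forms and the minimality of extraspecial towers

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An *extraspecial tower*, in the terminology of Glasby and Howlett [10], is a group with a series of normal subgroups $N_0>N_1>\cdots$, beginning with the whole group, such that each layer $N_i/N_{i+1}$ is extraspecial and $N_{i+1}\le N_i'$. This paper removes the restrictions from the extension theorem on which their construction rests, and determines how small their towers are among all soluble groups.

The principal example in [10] is the following. Write $Q$ for the quaternion group of order 8 and $E$ for the extraspecial group of order 27 and exponent 3, and let exponents denote central powers. There are split extensions
$$T_1=S_3\ltimes Q,\quad T_2=T_1\ltimes E,\quad T_3=T_2\ltimes Q^3,\quad T_4=T_3\ltimes E^4,\quad T_5=T_4\ltimes Q^{81},\quad\dots$$
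such that $T_h$ has derived length $2h+2$ and $T_h''$ is a tower with $h$ layers. In particular, $T_4$ has order $2^{11}3^{13}$, derived length 10 and composition length 24. These groups are minimal in a local sense: each layer is as small as a faithful action of the preceding one permits.

To add a layer one takes a group $E(f)$ defined by a bilinear form $f$, and extends a representation of it to $G(f)\ltimes E(f)$, where $G(f)$ is the isometry group of $f$. In [10] this is done for three kinds of form on a vector space. We do it for **every bilinear form $f$ on every finite abelian group** such that $f-f^{\mathrm t}$ is nondegenerate (Theorem 3.4). When $f+f^{\mathrm t}$ is also nondegenerate, as it always is on a 2-group, a single closed formula splits the factor set and gives the character (Theorem 3.2).

We then compare the groups $T_h$ with arbitrary soluble groups. Let $c_S(d)$ be the least composition length of a finite soluble group of derived length $d$. We prove that
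$$c_S(9)=23,\qquad c_S(10)=24,$$
and that **no soluble group of derived length 10 has smaller order than $T_4$** (Theorems 5.1, 6.3 and 6.4). Moreover the shape of a tower is forced: if $G$ has derived length 10 and composition length 24, then $G/G''\cong S_3$ and $G''$ is a tower with layers $Q$, $E$, $Q^3$ and an extraspecial group of order $p^9$. Finally we determine the rate of growth of $c_S$, showing in Theorem 7.2 that
$$\tfrac1{16}\,9^{d/5}<c_S(d)<\tfrac23\,9^{d/5}\qquad(d\ge6).$$
It follows that $T_h$ has the least composition length for its derived length precisely when $h\le4$.

Our construction of the factor set is that of Ward [19] and of [10], and uses Wall's form [18]. For groups of odd order the Weil representation is known (Isaacs [13]), and Ladisch [14] has given closed formulas for its character. Unitary groups were treated by Gérardin [5] over finite fields, and by Gow and Szechtman [11] over local rings of odd characteristic. Our contribution concerns even order. There Prasad [17] has studied the absolute value of the character, Fintzen and Schwein [3] give other conditions for an extension to exist, and Galindo [4] shows that the Clifford group does not in general split over the full symplectic group.

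The values of $c_S(d)$ for $d\le8$ are due to Glasby [8], who noted that $18\le c_S(10)\le24$ and conjectured the value 24 (see also Distler and Eick [1]). A remark in [9] cites [8] for the cases $d=9$ and $10$, but they are not proved there. For large $d$ the best bounds known to us are $9^{(d-3)/9}<c_S(d)<9^{(d+1)/5}$, obtained in [9] by the method of [7]. Like those papers, we rely on Newman's bounds [15] for soluble linear groups.

## 2. The factor set of a bilinear form

In this section we carry the calculations of [10, Section 5] over to finite abelian groups. We work in a twisted group ring, so that all coefficient fields can be treated together.

Let $V$ be a finite abelian group with $mV=0$, and let $f\colon V\times V\to\mathbf Z/m\mathbf Z$ be bilinear. Put $f^{\mathrm t}(x,y)=f(y,x)$, and assume that $B=f-f^{\mathrm t}$ is nondegenerate. The group $E(f)$ is the set $V\times\mathbf Z/m\mathbf Z$ with multiplication
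$$(x,z)(x',z')=(x+x',\,z+z'+f(x,x')).$$
The group $G(f)$ of all automorphisms of $V$ preserving $f$ acts on $E(f)$ by $(x,z)\mapsto(xg,z)$.

Let $\zeta=e^{2\pi i/m}$ and write $\exp(z)=\zeta^z$. The ring $\Lambda=\mathbf Z[\zeta,1/m]$ is integrally closed, and $|V|$ is a unit in it. Let $\mathcal A$ be the $\Lambda$-algebra with basis $\{e_x\mid x\in V\}$ and multiplication $e_xe_y=\exp(f(x,y))\,e_{x+y}$. Since $e_y^{-1}e_xe_y=\exp(B(x,y))\,e_x$, its centre is $\Lambda$. Let $a\mapsto a^\dagger$ be the conjugate-linear anti-automorphism with $e_x^\dagger=e_x^{-1}$, and let $\tau(a)$ be the coefficient of $e_0$ in $a$. For $a=\sum a_xe_x$ and $b=\sum b_xe_x$ we have $\tau(ab^\dagger)=\sum a_x\overline{b_x}$.

For $g\in G(f)$ denote the kernel and image of $1-g$ by $K(g)$ and $I(g)$. These are unchanged when $g$ is replaced by $g^{-1}$. If $v\in K(g)$ then $f(v,yg)=f(vg,yg)=f(v,y)$, and similarly $f(yg,v)=f(y,v)$. Thus $K(g)$ and $I(g)$ are orthogonal for $f$ in either order, and counting shows that $K(g)=I(g)^\perp$ with respect to $B$. Wall's form on $I(g)$ is therefore well defined by
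$$f_g(x,y)=f(u,y)\qquad\text{whenever }x=u(1-g).$$
As $e_ye_{yg}^{-1}=\exp\bigl(f(y,y(1-g))\bigr)e_{y(1-g)}$, Ward's element has the two expressions
$$s(g)=|V|^{-1}\sum_{y\in V}e_ye_{yg}^{-1}=|I(g)|^{-1}\sum_{x\in I(g)}\exp(f_g(x,x))\,e_x.$$

**2.1 Proposition.** *Each $s(g)$ is a unit of $\mathcal A$, and*
$$s(g)^{-1}e_xs(g)=e_{xg},\qquad s(g)^\dagger=s(g^{-1}),\qquad s(g)s(g^{-1})=|I(g)|^{-1}.$$
*Furthermore $s(g)s(h)=\sigma(g,h)s(gh)$, where*
$$\sigma(g,h)=\frac{|I(gh)|}{|I(g)|\,|I(h)|}\sum_{x\in I(g)\cap I(h)}\exp\bigl(f_g(x,x)-f_{h^{-1}}(x,x)\bigr).$$

*Proof.* Since $g$ preserves $f$, we have $e_xe_ye_{yg}^{-1}=e_{x+y}e_{(x+y)g}^{-1}e_{xg}$. Summing over $y$ gives $e_xs(g)=s(g)e_{xg}$. The first expression for $s(g)$ also shows that $s(g)^\dagger=s(g^{-1})$. Hence $s(g)s(g^{-1})$ is central, and so equals $\tau(s(g)s(g)^\dagger)=|I(g)|^{-1}$. Likewise $s(g)s(h)s(gh)^{-1}$ is a scalar $\sigma(g,h)$. To evaluate it, apply $\tau$ to the equation $s(g)s(h^{-1})^\dagger=\sigma(g,h)s(gh)$. ∎

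## 3. Splitting the factor set

The observation behind this section is that an unsymmetrical form supplies its own ring with involution. As $B$ is nondegenerate, there is a unique endomorphism $t$ of $V$ such that
$$f(x,y)=B(xt,y).$$
It commutes with $G(f)$. From $f-f^{\mathrm t}=B$ we obtain $B(xt,y)=B(x,y(1-t))$, and hence
$$(f+f^{\mathrm t})(x,y)=B(x(2t-1),y).$$
So $f+f^{\mathrm t}$ is nondegenerate if and only if $2t-1$ is invertible. This is always so when $V$ is a 2-group.

We regard $V$ as a module for the polynomial ring $R=\mathbf Z[t]$, with the involution $t^*=1-t$. All $R$-modules below are finite and annihilated by $m$. The dual of $X$ is $X^*=\operatorname{Hom}(X,\mathbf Z/m\mathbf Z)$, with $(\psi r)(x)=\psi(xr^*)$. A bilinear form $b$ on $X$ is *balanced* if $b(xr,y)=b(x,yr^*)$ for all $r\in R$. If such a form is nondegenerate, and symmetric or alternating, then $X/Y^\perp\cong Y^*$ for every submodule $Y$. The form $B$ is an example.

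Let $\nu(X)$ be the number of self-dual composition factors of $X$, and define
$$w(X)=(-1)^{\nu(X)}|X|^{1/2}.$$
Then $w(X)=w(Y)w(X/Y)$ for all submodules $Y$, and $w(X^*)=w(X)$.

**3.1 Lemma.** *Suppose that $2t-1$ is invertible on $X$, and let $b$ be a symmetric balanced form on $X$ with radical $X_0$. Then*
$$\sum_{x\in X}\exp(b(xt,x))=w(X)\,w(X_0).$$
*Moreover, a self-dual composition factor of $X$ has square order.*

*Proof.* A self-dual simple module is isomorphic to a field $F=R/\mathfrak m$ with $\mathfrak m^*=\mathfrak m$. If $2t-1\ne0$ in $F$, then $*$ is a nontrivial automorphism of $F$. So $|F|=q^2$, where $q$ is the order of the fixed field $F_0$. This proves the last statement.

Put $\phi(x)=b(xt,x)$, so that $\phi(x+y)=\phi(x)+\phi(y)+b(x,y)$. If $Y$ is a submodule with $b(Y,Y)=0$, then $\phi$ vanishes on $Y$, and summation over the cosets of $Y$ gives
$$\sum_{x\in X}\exp\phi(x)=|Y|\sum_{x\in Y^\perp/Y}\exp\phi(x).\tag{1}$$
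Taking $Y=X_0$ and noting that $|X_0|=w(X_0)^2$, we reduce to the case $X_0=0$.

We now use induction on $|X|$, the case $X=0$ being trivial. Let $Y$ be a simple submodule. If $Y\subseteq Y^\perp$, then $w(X)=w(Y)\,w(Y^\perp/Y)\,w(Y^*)=|Y|\,w(Y^\perp/Y)$, and (1) completes the proof. Otherwise $X=Y\oplus Y^\perp$, and both sides of the formula are multiplicative. So we may assume that $X$ is simple. It is then self-dual, and we identify it with $F$.

Now $b(x,y)=\psi(xy^*)$, where $\psi(x)=b(x,1)=\psi(x^*)$. Since $F=F_0t+F_0t^*$ and $\psi(at^*)=\psi(at)$ for $a\in F_0$, the character $a\mapsto\exp\psi(at)$ of $F_0$ is nontrivial. The norm $xx^*$ takes each nonzero value in $F_0$ exactly $q+1$ times. Therefore
$$\sum_{x\in F}\exp\psi(txx^*)=1-(q+1)=-q=w(F).\qquad∎$$

**3.2 Theorem.** *Suppose that $f+f^{\mathrm t}$ is nondegenerate. Then $w(I(g))$ is an integer dividing a power of $m$, and the function*
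$$\mu(g)=w(I(g))^{-1}=(-1)^{\nu(I(g))}|I(g)|^{-1/2}$$
*satisfies $\sigma(g,h)=\mu(g)\mu(h)\mu(gh)^{-1}$ and $\mu(g^{-1})=\mu(g)$ for all $g,h\in G(f)$.*

*Proof.* We have $I(g)\cong V/K(g)\cong I(g)^*$. So the composition factors of $I(g)$ which are not self-dual occur in dual pairs, and $|I(g)|$ is a square by 3.1. Clearly $\mu(g^{-1})=\mu(g)$.

Let $X=I(g)\cap I(h)$, so that $X^\perp=K(g)+K(h)$. For $x,y\in X$ define
$$b(x,y)=B(u-v,y),\qquad\text{where }x=u(1-g)=v(1-h^{-1}).$$
This is a well defined balanced form, and $b(xt,y)=f_g(x,y)-f_{h^{-1}}(x,y)$. If $y=u'(1-g)=v'(1-h^{-1})$, then expanding shows that
$$B(u,y)-B(u',x)=B(x,y)=B(v,y)-B(v',x).$$
Hence $b$ is symmetric.

The element $x$ lies in the radical $X_0$ of $b$ exactly when $u-v\in K(g)+K(h)$, that is, when $u$ and $v$ can be chosen equal. So $X_0=K(gh)(1-g)\cong K(gh)/K_0$, where $K_0=K(g)\cap K(h)$. Since also $X^*\cong V/(K(g)+K(h))$, we find that
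$$w(X)\,w(X_0)=\frac{w(V)\,w(K_0)}{w(K(g))\,w(K(h))}\cdot\frac{w(K(gh))}{w(K_0)}=\frac{w(I(g))\,w(I(h))}{w(I(gh))}.$$
By 3.1 this is the value of the sum in 2.1. The result follows because $|I(g)|=w(I(g))^2$. ∎

For $V$ of odd order the existence of a splitting is known [13, 14]. We include the usual determinant argument in the next proof, since we need the values to lie in $\Lambda$.

**3.3 Proposition.** *For every $f$ there is a homomorphism $\omega$ from $G(f)$ to the unit group of $\mathcal A$ such that $\omega(g)^{-1}e_x\omega(g)=e_{xg}$ and $\omega(g)^\dagger=\omega(g)^{-1}$.*

*Proof.* The Sylow 2-subgroup of $V$ and its complement are orthogonal and $G(f)$-invariant, and they span commuting subalgebras of $\mathcal A$. So they may be treated separately. For the first, take $\omega(g)=\mu(g)^{-1}s(g)$ with $\mu$ as in 3.2.

Suppose then that $|V|$ is odd. The algebra $\mathbf C\otimes_\Lambda\mathcal A$ is semisimple with centre $\mathbf C$. It is therefore a matrix algebra of degree $n=|V|^{1/2}$, and its trace is $n\tau$. By 2.1 the element $j=n\,s(-1)$ has square 1 and trace 1. It commutes with $s(g)$, since conjugation by $s(g)$ permutes the terms $e_ye_{-y}^{-1}$. Its eigenspaces $W_\pm$ satisfy $\dim W_+-\dim W_-=1$, and so
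$$\mu(g)=\det(s(g)|_{W_+})\big/\det(s(g)|_{W_-})$$
splits $\sigma$. Put $\omega(g)=\mu(g)^{-1}s(g)$.

The two determinants are rational polynomials in the traces of the elements $\frac12(1\pm j)s(g)^i$, so $\mu(g)\in\mathbf Q(\zeta)$. If $g^r=1$ then $\mu(g)^r=s(g)^r$ is a unit of $\Lambda$, and hence so is $\mu(g)$. Finally, 2.1 shows that $\omega(g)\omega(g)^\dagger$ is a positive real scalar. Its $r$th power is 1, so it equals 1. ∎

**3.4 Theorem.** *Let $f$ be any bilinear form as in Section 2, and let $K'$ be a field containing an element $\epsilon$ of multiplicative order $m$. Every $K'$-representation $\rho$ of $E(f)$ with $\rho(0,1)=\epsilon$ extends to a representation of $G(f)\ltimes E(f)$ which preserves all sesquilinear forms preserved by $\rho$.*

*Proof.* The assignments $\zeta\mapsto\epsilon$ and $e_x\mapsto\rho(x,0)$ define a representation of the ring $\mathcal A$, which we also call $\rho$. The required extension is $g(x,z)\mapsto\rho(\omega(g))\rho(x,z)$. If $\rho$ preserves a nonzero $\eta'$-sesquilinear form $f'$, then $\epsilon^{\eta'}=\epsilon^{-1}$. It follows that $f'(u\rho(a),v)=f'(u,v\rho(a^\dagger))$ for all $a\in\mathcal A$. Since $\omega(g)\omega(g)^\dagger=1$, the extension preserves $f'$. ∎

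The inductive step in [10, Section 7] may consequently begin with any form over $\mathbf F_p$ for which $f-f^{\mathrm t}$ is nondegenerate. Note also that in the situation of 3.2, if $\rho$ is complex and irreducible, the extension has character
$$\chi(g)=|V|^{1/2}\,\tau(\omega(g))=(-1)^{\nu(I(g))}\,|K(g)|^{1/2}\qquad(g\in G(f)).$$

For the form on $W^*\oplus W$ in [10, Theorem 6.1], the operator $t$ is a projection and there are no self-dual factors, so $\mu(g)=|I(g)|^{-1/2}$. For $f=\operatorname{Tr}(\lambda H)$, with $H$ Hermitian over $\mathbf F_{q^2}$ and $\lambda^q\ne\pm\lambda$, the operator $t$ is the scalar $\lambda/(\lambda-\lambda^q)$. It generates a subfield over which $\mathbf F_{q^2}$ has odd degree, so $\mu(g)=(-q)^{-\dim I(g)}$. This agrees with [10, Theorem 6.3], apart from a misprinted sign in the exponent there. Theorem 3.2 applies equally when $t$ is not semisimple, and to Hermitian forms over Galois rings of characteristic $2^a$.

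## 4. Soluble groups acting on their sections

From now on all groups are finite and soluble. We write $d(G)$ for the derived length, $c(G)$ for the composition length, $F(G)$ for the Fitting subgroup and $\gamma_i(G)$ for the terms of the lower central series. We shall use two published results.

* **(N)** (Newman [15]; see also [8, Lemma 3].) An irreducible soluble subgroup of $\mathrm{GL}_n(\mathbf F_p)$ has derived length at most $8+5\log_9(n/8)$. For $n=1,\dots,7$ its derived length is at most $1,4,5,5,5,6,6$ respectively.
* **(G)** (Glasby [8].) For $d=1,\dots,8$ the values of $c_S(d)$ are $1,2,4,5,7,8,13,15$. If $d(G)=6$ and $c(G)=8$, then $G^{(4)}$ is extraspecial of order $s^3$ for some prime $s$, and $G/G^{(4)}$ is $\mathrm{GL}_2(\mathbf F_3)$ or the binary octahedral group.

Standard facts about commutators and coprime action may be found in [12]. In particular, $N^{(i)}\le\gamma_{2^i}(N)$, and $N''=[\gamma_2(N),\gamma_3(N)]$ when $\gamma_2(N)/\gamma_3(N)$ is cyclic. Hence:

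* **(C)** If $\gamma_5(N)=1$ and $N''\ne1$, then neither $N/\gamma_2(N)$ nor $\gamma_2(N)/\gamma_3(N)$ is cyclic.

By a *section* of $G$ we mean a quotient $X$ of two normal subgroups of $G$, and we put
$$\ell(X)=d\bigl(G/C_G(X)\bigr).$$
Thus $\ell(X)>j$ if and only if $G^{(j)}$ acts nontrivially on $X$. The following lemma is classical.

**4.1 Lemma.** *If $Y$ is a $G$-invariant subgroup of a section $X$, then $\ell(X)\le1+\max\{\ell(Y),\ell(X/Y)\}$.*

*Proof.* An automorphism which is trivial on $Y$ and on $X/Y$ has the form $x\mapsto x\delta(x)$ with $\delta(x)\in Z(Y)$. Any two such automorphisms commute. ∎

**4.2 Lemma.** *Let $Y$ be a chief factor of $G$ of order $p^n$, and let $X$ be any section.*

(a) *If $\ell(Y)\ge5,6,7$, then $n\ge3,6,8$ respectively.*

(b) *If $p=2$ and $\ell(Y)\ge4,7$, then $n\ge6,12$ respectively.*

(c) *If $4\le j\le10$ and $\ell(X)\ge j$, then $c(X)\ge j-2$.*

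(d) *If $X$ is a 2-group, $1\le j\le12$ and $\ell(X)\ge j$, then $c(X)\ge j$.*

*Proof.* Part (a) is contained in (N), which also disposes of $n=6$ in (b). Suppose that $p=2$, $n\le11$ and $n\ne6$, and that $H=G/C_G(Y)$ is nontrivial. Then $F=F(H)$ has odd order.

If $F$ had a nonabelian Sylow $q$-subgroup, its irreducible constituents on $Y$ would have dimension divisible by $q\cdot\operatorname{ord}_q(2)$. By Clifford's theorem the same would be true of $n$. This is impossible, since that number is 6 for $q=3$ and at least 20 otherwise. So $F$ is abelian.

As $C_H(F)=F$, the group $H/F$ acts faithfully on the set of linear characters of $F$ that occur in $Y$ over $\overline{\mathbf F}_2$. This action commutes with the fixed-point-free permutation $\chi\mapsto\chi^2$. Hence $H/F$ embeds in a direct product of groups $C_a\wr S_b$ with $a\ge2$ and $ab\le n$. It follows that $d(H)\le3$ if $n\le5$, and that $d(H)\le5$ in any case. This proves (b).

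For (c) and (d) use induction on $j$, the initial cases being clear. If $X$ is a chief factor, apply (a) or (b), noting for (d) that $\mathrm{GL}_1(\mathbf F_2)$ is trivial and $\mathrm{GL}_2(\mathbf F_2)$ is metabelian. Otherwise split $X$ into two nontrivial sections. By 4.1 one of them has $\ell\ge j-1$, and the other contributes at least 1 to $c(X)$. ∎

**4.3 Lemma.** *Let $d=d(G)$, suppose that $N=G^{(k)}$ is nilpotent, and put $X_i=\gamma_{2i-1}(N)/\gamma_{2i+1}(N)$.*

(a) *If $k\le d-2$, then $\ell(X_i)\ge k+1$ for $1\le i\le2^{d-k-2}$.*

(b) *If $k\ge1$ and $G^{(k-1)}$ is not nilpotent, then every chief series of $G$ through $N$ has a factor $Y$ below $N$ with $\ell(Y)\ge k$.*

*Proof.* (a) Since $N^{(d-k-1)}\ne1$ we have $\gamma_{2i}(N)\ne1$, and so $\gamma_{2i}(N)\ne\gamma_{2i+1}(N)$. Thus $G^{(k)}=N$ does not centralize $X_i$.

(b) Otherwise $G^{(k-1)}$ centralizes all the factors below $N$. As $G^{(k-1)}/N$ is abelian, $G^{(k-1)}$ is then nilpotent. ∎

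For a group $G$ of derived length $d\ge7$ we fix the following notation:

> $k$ is the least integer such that $k\ge d-4$ and $G^{(k)}$ is nilpotent, and $N=G^{(k)}$.

Observe that $c(G)\ge c_S(k)+c(N)$.

**4.4 Proposition.** *The following are lower bounds for $c(N)$. Those in brackets hold when $N$ is a 2-group.*

| | $k=d-4$ | $k=d-3$ | $k=d-2$ | $k=d-1$ |
|---|---|---|---|---|
| $d=7$ | [16] | [12] | [7] | [6] |
| $d=8$ | 12 | 8 | 7 | 8 |
| $d=9$ | 16 | 12 | 9 | 8 |
| $d=10$ | 20 [28] | 15 [21] | 9 [13] | 8 [12] |

*Proof.* Let $e$ be the lower bound given by 4.2 for the composition length of a section with $\ell\ge k+1$, and let $n$ be the bound for a chief factor with $\ell\ge k$. In the first column $c(N)\ge4e$ by 4.3(a).

In the other columns apply 4.3(b) to a chief series refining the lower central series of $N$. If $k=d-1$ this gives $c(N)\ge n$. If $k=d-2$ then $N$ is nonabelian, so $c(N)\ge n+1$. If $k=d-3$, then $Y$ is either a proper section of $X_1$ or $X_2$, or lies within $\gamma_5(N)$. In each case $c(N)\ge e+n+1$. ∎

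## 5. Groups of derived length nine

When $d=9$, Proposition 4.4 and (G) show that $c(G)$ is at least $23,20,22,23$ for $k=5,6,7,8$ respectively. Two cases therefore need further argument.

**5.1 Theorem.** $c_S(9)=23$.

*Proof.* The group $T_4/T_4^{(9)}$ has derived length 9 and composition length 23. Suppose that there is a group $G$ with $d(G)=9$ and $c(G)\le22$, and choose one of least order. Its proper subgroups and proper quotients have derived length at most 8. Hence every nontrivial normal subgroup contains $G^{(8)}$, and $F(G)$ is a $p$-group for some prime $p$.

*Case 1: $k=7$.* Here $c(G/N)=13$ and $c(N)=9$, and the chief factor $Y$ of 4.3(b) has order $p^8$. The group $H=G/C_G(Y)$ is a quotient of $G/N$ of derived length 7, so $c(H)=13$. Its proper quotients have smaller derived length, by (G). Thus $F=F(H)$ is a $q$-group for some prime $q$, and $q\ne p$ since $Y$ is faithful and irreducible.

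If $q=2$, the first row of 4.4, applied to $H$, gives
$$c(H)\ge\min\{4+16,\ 5+12,\ 7+7,\ 8+6\}=14,$$
a contradiction. So $q$ is odd. The absolutely irreducible constituents of $Y$ as an $F$-module have a common degree, which is a power of $q$ dividing 8. Hence $F$ is abelian, and $H/F$ acts faithfully on a set of at most 8 linear characters of $F$. A soluble subgroup of $S_8$ has derived length at most 4, as one sees by considering the intransitive, imprimitive and primitive cases. So $d(H)\le5$, again a contradiction.

*Case 2: $k=6$.* Now $N''\ne1$ and $c(N)\le14$. Let $U$ be a Hall $p'$-subgroup of $G^{(5)}$. It is abelian, and it is nontrivial because $G^{(5)}$ is not nilpotent. So it is not normal in $G$; that is, $L=N_G(U)$ is a proper subgroup. Since $UN$ is normal in $G$, the Frattini argument gives $G=NL$.

Put $M=[N,U]$ and $C=C_N(U)=N\cap L$. Then $M$ is normal in $G$, and by coprime action $N=MC$ and $M=[M,U]$. Hence $G=ML$, and so $M\ne1$. Also $U$ has no nontrivial fixed points on $M/M'$, and therefore acts nontrivially on every chief factor within $M/M'$.

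Consider the factors of a chief series of $G$ below $N$ on which $U$ acts nontrivially. We have just seen that there is at least one. Each has $\ell\ge6$, and hence dimension at least 6.

Suppose that there is only one. Then $M/M'$ is a chief factor and $U$ centralizes $M'$. The nilpotent normal subgroup $N$ centralizes $M/M'$, so $[M,C,U]=1$. As $[C,U,M]=1$ too, the three subgroups lemma gives $[M,C]=[U,M,C]=1$. In particular $M''=1$, because $M'\le C$. Now $G=ML$ implies that $N=ML^{(6)}$, and $L^{(6)}\le C$ commutes with $M$. Therefore
$$L^{(8)}=M''L^{(8)}=N''\ne1,$$
contrary to the minimality of $G$.

So there are at least two such factors. The class of $N$ is at least 4 and $c(N)\le14$. It follows that the class is exactly 4, and that the four lower central factors of $N$ have composition lengths $6,6,1,1$ in some order. By (C) the first two are not cyclic, so $c(\gamma_3(N))=2$. But $\ell(\gamma_3(N))\ge7$ by 4.3(a), and this contradicts 4.2(c). ∎

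## 6. Towers with at most four layers

We next show that equality in the bounds for derived lengths 8 and 10 forces extraspecial layers to appear. The first of these cases is outlined at the end of [8].

**6.1 Lemma.** *Suppose that $k=d-2$, and that $c(N)=c(Y)+1$ for a chief factor $Y$ as in 4.3(b). Then $N$ is an extraspecial $p$-group for some prime $p$, of exponent $p$ if $p$ is odd, and $N/N'\cong Y$. If $P=G^{(k-2)}/N$ is extraspecial of order $s^{2n+1}$, then $s\ne p$ and $s^n$ divides $\dim Y$.*

*Proof.* There are just two chief factors below $N$, and so they are $N/N'$ and $N'$. The first is not cyclic, so it is $Y$, and $N'$ has prime order $p$. As $N/N'$ is a chief factor, $Z(N)=N'$ and $N$ is extraspecial. For odd $p$ the $p$th power map is a $G$-homomorphism $N/N'\to N'$, which must be trivial.

Since $\ell(Y)\ge k$, the centre $G^{(k-1)}/N$ of $P$ acts nontrivially on $Y$. It is normal in $G/N$, so it has no nonzero fixed points. Thus $s\ne p$, and all the absolutely irreducible constituents of $Y$ as a $P$-module are faithful, of degree $s^n$. ∎

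**6.2 Proposition.** *Let $d(G)=8$. If $c(G)=15$, then $G/G''\cong S_3$, $G''/G^{(4)}\cong Q$ and $G^{(4)}/G^{(6)}\cong E$, and $G^{(6)}$ is extraspecial of order $p^7$ for some prime $p$. In all cases $|G|\ge2^{11}3^4$.*

*Proof.* Suppose that $c(G)=15$. By 4.4 we have $k=5$ or 6. If $k=5$ then $c(N)=8$, so by 4.3(a) and 4.2(c) we have $c(X_1)=c(X_2)=4$ and $\gamma_5(N)=1$. By (C) both lower central factors in $X_1$ have composition length 2. They then have $\ell\le4$, whence $\ell(X_1)\le5$. This contradicts 4.3(a).

So $k=6$, $c(G/N)=8$ and $c(N)=7$. By (G) the top two sections are as stated, and $P=G^{(4)}/N$ is extraspecial of order $s^3$. Here $s$ is odd: we have $\ell(P)\ge5$, whereas a 2-group with $c=3$ has $\ell\le3$ by 4.2(d). By 6.1, $N$ is extraspecial and $s$ divides 6. So $s=3$. If $P/P'$ were not a chief factor, 4.1 would give $\ell(P)\le3$. Hence $P$ has exponent 3, by the argument used in 6.1. In particular $|G|\ge2^{11}3^4$.

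Now let $c(G)\ge16$. If $|G|$ has at least three odd prime factors, counted with multiplicity, then $|G|\ge2^{13}3^3>2^{11}3^4$. Otherwise the Fitting subgroup of $G/O_2(G)$ has composition length at most 2. It is therefore abelian and self-centralizing, and has $\ell\le4$. So $G^{(5)}$ is a 2-group. By 4.3(a) and 4.2(d) we have $c(G^{(5)})\ge12$, and $|G|\ge2^{19}>2^{11}3^4$. ∎

**6.3 Theorem.** *We have $c_S(10)=24$. If $d(G)=10$ and $c(G)=24$, then $G/G''\cong S_3$, and $G''$ is an extraspecial tower with layers*
$$G''/G^{(4)}\cong Q,\qquad G^{(4)}/G^{(6)}\cong E,\qquad G^{(6)}/G^{(8)}\cong Q^3,\qquad G^{(8)},$$
*the last of which has order $p^9$ and exponent $p$ for some odd prime $p$.*

*Proof.* Let $d(G)=10$. By 4.4, (G) and 5.1, the composition length of $G$ is at least $28,28,24,31$ for $k=6,7,8,9$ respectively. In view of $T_4$, this shows that $c_S(10)=24$.

If $c(G)=24$, then $k=8$, $c(G/N)=15$ and $c(N)=9$. Proposition 6.2 describes $G/N$, and shows that $P=G^{(6)}/N$ is extraspecial of order $s^7$. By 6.1, $N$ is extraspecial of order $p^9$, and $s^3$ divides 8. So $s=2$, and $p$ is odd.

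The action of $P$ on $N/N'$ is absolutely irreducible. It preserves the alternating commutator form, since $G'$ centralizes $N'$. Of the two extraspecial groups of order $2^7$, only $Q^3$ has a faithful irreducible representation preserving a nondegenerate alternating form [10, Section 3]. Hence $P\cong Q^3$. ∎

**6.4 Theorem.** *The least order of a soluble group of derived length 10 is $2^{11}3^{13}$. Every such group of this order has the structure described in 6.3, with $p=3$.*

*Proof.* Let $G$ have derived length 10 and least possible order. Then $|G|\le|T_4|=2^{11}3^{13}<2^{32}$, so $c(G)\le31$. As in 5.1, $F(G)$ is a $p$-group for some prime $p$.

Suppose that $p=2$. For $k=6,7,9$ the bracketed entries of 4.4 give $c(G)\ge36,34,35$ respectively. So $k=8$ and $|N|\ge2^{13}$. Let $Y$ be as in 4.3(b). The quotient $H=G/C_G(Y)$ of $G/N$ has derived length 8, and its nilpotent normal subgroups have odd order. The second row of 4.4 gives
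$$|H|\ge\min\{2^53^{12},\ 2^73^8,\ 2^83^7,\ 2^{13}3^8\}=2^83^7.$$
Thus $|G|\ge2^{21}3^7>2^{11}3^{13}$, a contradiction.

So $p$ is odd. For $k=6,7,9$ we obtain $|G|\ge2^83^{20}$, $2^{13}3^{15}$, $2^{23}3^8$ respectively, and each of these is too large. Hence $k=8$, and 6.2 gives
$$|G|=|G/N|\,|N|\ge2^{11}3^4\cdot3^9.$$
A group of order $2^{11}3^{13}$ has composition length 24, so the last statement follows from 6.3. ∎

The layers do not determine the group: Distler and Eick [1] have found two further groups of derived length 10 and composition length 24.

## 7. Towers and groups of large derived length

The bounds in [7, 9] come from adding estimates for the derived lengths of $F(G)$ and $G/F(G)$. We instead apply Lemma 4.1 repeatedly along a chief series. The points at which to divide the series are chosen as in the alphabetical codes of Gilbert and Moore [6].

**7.1 Proposition.** *If $Y_1,\dots,Y_r$ are the factors of a chief series of $G\ne1$, then*
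$$2^{d(G)}<8\sum_{i=1}^r2^{\ell(Y_i)}.$$

*Proof.* We may assume that $r\ge2$. Put $\ell_i=\ell(Y_i)$ and $S=\sum2^{\ell_i}$. Divide $[0,S)$ into consecutive intervals of lengths $2^{\ell_1},\dots,2^{\ell_r}$, and let $x_1,\dots,x_r$ be their midpoints. For any interval $J$, the factors $Y_i$ with $x_i\in J$ are consecutive, and so make up a section $X_J$.

We claim that if $J$ is half-open of length $2^j$, where $j\ge0$ is an integer, and contains at least two midpoints, then $\ell(X_J)\le j+1$. For $j=0$ this is vacuous. Let $j\ge1$. Each $x_i$ in $J$ has a neighbour in $J$, at a distance greater than $2^{\ell_i-1}$, and so $\ell_i\le j$. The section belonging to either half of $J$ therefore has $\ell\le j$. Indeed, this is clear if that half contains at most one midpoint, and otherwise holds by induction. Lemma 4.1 now proves the claim.

Take $J=[0,2^j)$ with $j=\lceil\log_2S\rceil$. Then $X_J=G$, so $d(G/Z(G))\le j+1$. Hence $d(G)\le j+2<\log_2S+3$. ∎

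**7.2 Theorem.** *Every soluble group $G\ne1$ satisfies*
$$d(G)<11+5\log_9\bigl(c(G)/8\bigr).$$
*For $d\ge6$ we have $\frac1{16}9^{d/5}<c_S(d)<\frac23\,9^{d/5}$. Moreover $c_S(d)/9^{d/5}$ tends to a positive limit as $d\to\infty$ in each residue class modulo 5.*

*Proof.* Put $\alpha=5\log_92>1$ and $n_i=c(Y_i)$. By (N) we have $2^{\ell(Y_i)}\le2^8(n_i/8)^\alpha$. Since $\sum n_i^\alpha\le c(G)^\alpha$, Proposition 7.1 yields
$$2^{d(G)}<2^{11}\bigl(c(G)/8\bigr)^\alpha.$$
This is the first assertion. It implies that $c_S(d)>8\cdot9^{(d-11)/5}>\frac1{16}9^{d/5}$.

For the upper bound we use wreath products, as in [9]. The affine group $A=\mathrm{AGL}_2(\mathbf F_3)$ is transitive of degree 9, with $d(A)=5$ and $c(A)=7$. Derived length is additive in wreath products of transitive groups [15, Corollary 1], so $d(G\wr A)=d(G)+5$. Therefore $c_S(d+5)\le9c_S(d)+7$. In other words, the numbers
$$a_d=\bigl(c_S(d)+\tfrac78\bigr)\,9^{-d/5}$$
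satisfy $a_{d+5}\le a_d$. The values $8,13,15,23,24$ of $c_S(6),\dots,c_S(10)$ show that $a_6,\dots,a_{10}$ are less than $\frac23$. The remaining assertions follow. ∎

**7.3 Corollary.** *The equation $c(T_h)=c_S(2h+2)$ holds if and only if $h\le4$.*

*Proof.* The composition lengths of $T_1,\dots,T_4$ are $5,8,15,24$, and these are least possible by (G) and 6.3. Let the last layer of $T_h$ be $Q^{n_h}$ or $E^{n_h}$. Then $n_5=81$, and $n_{h+1}\ge2^{n_h-1}\ge3n_h$ for $h\ge5$. For these values of $h$,
$$c(T_h)>162\cdot3^{h-5}>\tfrac23\,9^{(2h+2)/5}>c_S(2h+2).\qquad∎$$

Proposition 7.1 also settles the corresponding problem in [9] for groups of odd order. By Pálfy's theorem [16], an irreducible linear group of odd order and degree $n$ has derived length at most $3+2\log_7(n/5)$. Hence $2^{\ell(Y_i)}<3n_i$, and a nontrivial group of odd order and derived length $d$ has composition length greater than $2^d/24$. Hall's $p$-groups [12, III.17.7] have derived length $d$ and composition length $2^d-1$, so this is sharp to within a constant factor.

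Finally, since $c(G)\le\log_2|G|$, Theorem 7.2 gives $d(G)<5\log_9\log_2|G|+6.3$. The iterated wreath products above, which may be taken to be $\{2,3\}$-groups, show that the coefficient cannot be reduced. Eberhard, Maini, Sabatini and Tracey [2, Theorem 1.2] bound the diameter of a soluble group of exponent $e$ by $e\,4^{d(G)-1}(\log_2|G|)^2$, and deduce the bound $O(e(\log|G|)^8)$. Our inequality lowers the exponent 8 to $2+10\log_92<5.16$.
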